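\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\co}{\mathcal O}
\newcommand{\gp}{\mathbb P}
\newcommand{\gz}{\mathbb Z}
\newcommand{\gc}{\mathbb C}
\newcommand{\gG}{\mathbb G}
\newcommand{\ck}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathbf m}
\newcommand{\pic}{\operatorname{Pic}}

\title[A short proof of Monserrat's non-speciality theorem]
{A short proof of Monserrat's non-speciality theorem for linear systems of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL_d(\mm)$ be the system of plane curves of degree $d$ with
prescribed multiplicities $\mm$ at generic points. Monserrat gave a
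non-speciality criterion for $\cL_d(\mm)$ which proves the
Harbourne-Hirschowitz Conjecture for families of multiplicities
attached to curves of Abhyankar-Moh-Suzuki type. We give a short proof
of this criterion and of the $H^1$-vanishing theorem behind it. The
tools are the Riemann-Roch Theorem and a recursion for the basis of
the Picard group dual to the curves at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the dimension of the linear system
$\cL_d(\mm)$ of plane curves of degree $d$ having multiplicities at
least $\mm=(m_0,\ldots,m_s)$ at $s+1$ generic points. We give a new
proof, in full generality, of the main theorem of Monserrat
\cite[Th.~2]{mon}, a criterion for the non-speciality of these systems
(Theorem \ref{main} below). As in \cite{mon}, the criterion comes by
semicontinuity from an $H^1$-vanishing theorem (Theorem
\ref{vanishing}) on the surface $X_C$ that resolves the pencil at
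infinity of a curve $C$ of Abhyankar-Moh-Suzuki (AMS) type. The
simplification lies in the proof of the vanishing theorem.

The Harbourne-Hirschowitz Conjecture (\cite{seg}, \cite{harb86},
\cite{gim}, \cite{hir}) predicts which systems $\cL_d(\mm)$ are
special. Among the known cases are those of at most nine points
\cite{nag}, of equal multiplicities up to $12$ \cite{cm}, and of
arbitrary multiplicities up to $11$ \cite{dj}. In the cases settled by
Monserrat's criterion, neither the number of points nor the
multiplicities are bounded.

The proof in \cite{mon}, also outlined in the survey \cite{cgm}, is
the only one we know of in the literature. It draws on four sources:
the theory of P-sufficient configurations \cite{gm05}; the description
of the effective and nef semigroups of $X_C$ by Campillo, Piltant and
Reguera \cite{cpr}; a vanishing lemma of Harbourne, based on Bertini's
theorem \cite[Lem.~II.7]{harb97}; and the Abhyankar-Moh-Suzuki
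embedding theorem, together with the structure of the resolution of an
automorphism of $\gc^2$. A second route can be assembled from later
work. A remark of Favre and Jonsson \cite[\S 1.5]{fj} shows that $X_C$
has an effective anticanonical divisor containing every curve at
infinity, so Harbourne's classification of nef divisors on
anticanonical surfaces \cite[Th.~III.1]{harb97} applies. That route
still needs the description of the nef cone.

Our proof uses none of these results. Let $R_{-1},\ldots,R_n$ be the
basis of $\pic(X_C)$ dual to the curves at infinity, and let $K$ be
the canonical class. The $R_i$ satisfy the one-line recursion
(\ref{rec}), and $R_n$ is the class of the strict transform of $C$.
The recursion carries two properties from $R_n$ back to every $R_i$:
the class $R_i$ is effective, and the class $K+R_i$ is not. By
Riemann-Roch, one can then subtract the $R_i$ from a nef divisor, one
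at a time, without decreasing $h^1$, until nothing is left. All we
need to know about $C$ is that $R_n^2=0$ and $K\cdot R_n=-2$. These
equalities follow from the theorem of Moh that is used in \cite{mon}
to define $X_C$. For the explicit form of the criterion (Corollary
\ref{explicit}) we check them by hand, so Moh's theorem is not needed
there.

Some of the steps have antecedents. The conclusion of Lemma
\ref{positive} is due to \cite{cpr} for the surfaces $X_C$. In general
it is found in Galindo and Monserrat \cite[Lem.~2, Th.~1,
Rem.~3]{gm16}, who work with the same dual basis and argue with
maximal contact values and continued fractions. Lemma \ref{artin} is a
version of a result of Artin \cite[Th.~1.7]{artin}; see
\cite[Cor.~II.9]{harb97}. We prove both lemmas in full. Subtracting
generators of the nef semigroup one by one is a familiar device, used
for instance in \cite{ottem} for collinear points.

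We work over $\gc$ and write $h^i(D)$ for $\dim H^i(X,\co_X(D))$.
Results of \cite{mon} are quoted with the numbering of the arXiv
version.

\section{Preliminaries}

\subsection{Configurations}\label{conf}

A {\it configuration} is a sequence $\ck=(p_0,\ldots,p_n)$ of closed
points $p_i\in X_i$, where $X_0=\gp^2$ and $X_{i+1}$ is the blowing-up
of $X_i$ at $p_i$. Put $Z_\ck=X_{n+1}$. Let $L,E_0,\ldots,E_n$ be the
classes on $Z_\ck$ of the total transforms of a line and of the
exceptional curves. They form an orthogonal basis of $\pic(Z_\ck)$
with $L^2=1$ and $E_i^2=-1$, and the canonical class is
$K=-3L+E_0+\cdots+E_n$. For $k<i$ we write $i\to k$ ($p_i$ is {\it
proximate} to $p_k$) when $p_i$ lies on the strict transform on $X_i$
of the exceptional curve of $p_k$. The {\it proximity graph}
$\gG(\ck)$ records these relations.

Let $B$ be a smooth rational curve and $D$ a divisor on $Z_\ck$. The
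exact sequence $0\to\co(D-B)\to\co(D)\to\co_B(D)\to 0$ has two
consequences:
\begin{itemize}
\item[(R1)] If $D\cdot B\geq -1$, then $h^1(D)\leq h^1(D-B)$.
\item[(R2)] If $B$ is the strict transform of a line,
$D\cdot L\geq 0$ and $D\cdot B\leq -2$, then $h^1(D)>0$.
\end{itemize}
Indeed, $H^1(\co_B(D))$ vanishes exactly when $D\cdot B\geq-1$. In
(R2) it is a quotient of $H^1(\co(D))$, because $(K-D+B)\cdot L<0$
gives $h^2(D-B)=h^0(K-D+B)=0$.

\subsection{Chains at infinity and their dual bases}\label{chains}

Fix a line $H\subset\gp^2$, the line at infinity. A configuration
$\ck$ is a {\it chain at infinity} if $p_0\in H$ and $i\to i-1$ for
$1\leq i\leq n$. We give $H$ the index $-1$ and write $i\to -1$ when
$p_i$ lies on the strict transform of $H$. Thus $i\to i-1$ holds for
$i=0$ too.

The {\it curves at infinity} of $Z_\ck$ are the strict transform
$B_{-1}$ of $H$ and the strict transforms $B_0,\ldots,B_n$ of the
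exceptional curves. They are smooth and rational, and their classes
\begin{equation}\label{boundary}
B_{-1}=L-\sum_{i\to -1}E_i,\qquad
B_j=E_j-\sum_{i\to j}E_i\quad(0\leq j\leq n)
\end{equation}
form a basis of $\pic(Z_\ck)$. A {\it divisor at infinity} is an
integral combination of these curves. Define classes $R_i$ by
\begin{equation}\label{rec}
R_{-1}=L,\qquad
R_i=\Bigl(\,\sum_{k:\,i\to k}R_k\Bigr)-E_i\quad(0\leq i\leq n).
\end{equation}
Each $R_i$ is a combination of $L,E_0,\ldots,E_i$, so
$R_i\cdot E_l=0$ for $l>i$.

By (\ref{boundary}), the number $E_i\cdot B_j$ is $-1$ if $j=i$, it is
$1$ if $i\to j$, and it is $0$ otherwise. Induction on $i$, starting
from $L\cdot B_j=\delta_{-1,j}$, now gives $R_i\cdot B_j=\delta_{ij}$.
The two bases are therefore dual, and every class $D$ satisfies
\begin{equation}\label{dual}
D=\sum_{j=-1}^n(D\cdot B_j)\,R_j=\sum_{j=-1}^n(D\cdot R_j)\,B_j .
\end{equation}

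\begin{de}
An {\it AMS chain} is a chain at infinity $(p_0,\ldots,p_n)$ with
$n\geq 1$, $R_n^2=0$ and $K\cdot R_n=-2$.
\end{de}

\subsection{Curves of AMS type and their chains}\label{curves}

Here we check that the configurations considered in \cite{mon} are AMS
chains. A plane curve $C$, other than a line, has {\it one place at
infinity} if it meets $H$ in a single point and is reduced and
unibranch there. It is of {\it AMS type} if, moreover, $C\setminus H$
is isomorphic to $\gc$. The configuration $\ck_C$ and the surface
$X_C$ are defined by the following theorem of Moh \cite{moh}; for this
formulation see \cite[Th.~1]{cpr} and \cite[\S\S 2.1 and 3]{gmmp}.

\medskip
\noindent{\bf Moh's Theorem.} {\it Let $C$ have one place at infinity.
The proper and infinitely near base points of the pencil spanned by
$C$ and $(\deg C)H$ form a chain at infinity
$\ck_C=(p_0,\ldots,p_n)$. On $X_C:=Z_{\ck_C}$, the strict transform
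$\tilde C$ has self-intersection $0$, meets $B_n$ transversally at one
point, and meets no other curve at infinity.}

\begin{pro}\label{curvechain}
If $C$ is of AMS type, then $\ck_C$ is an AMS chain.
\end{pro}

\begin{proof}
By (\ref{dual}) the class of $\tilde C$ is $R_n$, so $R_n^2=0$. The
curve $\tilde C$ is smooth and rational, so $K\cdot R_n=-2$ by
adjunction. Finally $n\geq1$, since $R_0=L-E_0$ and $C$ is not a line.
\end{proof}

Next, let $n_1,\ldots,n_r\geq 2$ be integers, with $r\geq1$. Put
$h_0=-1$, $h_t=h_{t-1}+2n_t-1$ and $n=h_r+1$. Consider a chain at
infinity $(p_0,\ldots,p_n)$ whose only relations, apart from
$i\to i-1$, are the following ones, where $1\leq t\leq r$ and
$h=h_{t-1}$:
\begin{equation}\label{graph}
h+2\to h,\qquad\qquad h+j\to h+1\quad(3\leq j\leq n_t).
\end{equation}
Such a chain exists. Whenever (\ref{graph}) requires $i\to k$ we also
have $i-1\to k$, so the two curves that must contain $p_i$ do meet.
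The remaining points are taken general on the last exceptional curve.
The proximity graph of this chain is the one called
$\gG(n_1,\ldots,n_r)^+$ in \cite{mon}.

\begin{pro}\label{graphchain}
A chain with the relations {\rm(\ref{graph})} is an AMS chain.
\end{pro}

\begin{proof}
For $h=h_{t-1}$, the recursion (\ref{rec}) gives
$$R_{h_t}=n_tR_h-(n_t-1)E_{h+1}-(E_{h+2}+\cdots+E_{h+2n_t-1}).$$
If $R_h^2=1$ and $K\cdot R_h=-3$, as is the case for $R_{-1}=L$, then
\begin{align*}
R_{h_t}^2&=n_t^2-(n_t-1)^2-(2n_t-2)=1,\\
K\cdot R_{h_t}&=-3n_t+(n_t-1)+(2n_t-2)=-3.
\end{align*}
By induction these values hold for $t=r$. The claim follows because
$R_n=R_{h_r}-E_n$.
\end{proof}

\section{Surfaces associated with AMS chains}

Throughout this section $\ck=(p_0,\ldots,p_n)$ is an AMS chain and all
divisors are on $Z_\ck$. By Proposition \ref{curvechain}, everything
applies to $X_C$ when $C$ is of AMS type. The first two lemmas carry
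properties of $R_n$ back along the recursion.

\begin{lem}\label{positive}
$R_i\cdot R_j\geq0$ for all $i,j$. Consequently, each $R_i$ is nef and
is the class of an effective divisor at infinity.
\end{lem}

\begin{proof}
We have $R_{-1}^2=1$. Let $i\geq0$ and assume that
$R_j\cdot R_k\geq 0$ for all $j,k<i$. Put $M=\sum_{k:\,i\to k}R_k$, so
that $R_i=M-E_i$. Then $R_i\cdot R_j=M\cdot R_j\geq0$ for $j<i$, and
$R_i^2=M^2-1$. Since $M^2$ is a sum of non-negative integers
$R_k\cdot R_{k'}$, it is enough to exclude that they all vanish.

Suppose they do. Then the intersection form is zero on the group $V$
generated by the $R_k$ with $i\to k$. Observe that if $k<i\leq l$ and
$l\to k$, then $i\to k$, because the morphism $X_l\to X_i$ sends $p_l$
to $p_i$. Hence (\ref{rec}) shows, by induction on $l$, that
$R_l\in V+\gz E_i+\cdots+\gz E_l$ for all $l\geq i$. In particular
$$R_n=v-c_iE_i-\cdots-c_nE_n,\qquad v\in V,$$
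where $v$ is orthogonal to $E_i,\ldots,E_n$ and $c_n=R_n\cdot B_n=1$.
So $R_n^2=-\sum c_l^2<0$, a contradiction. This completes the
induction.

By (\ref{dual}), $R_i$ is the class of the effective divisor
$\sum_j(R_i\cdot R_j)B_j$. This divisor meets each of its components
non-negatively, so it is nef.
\end{proof}

\begin{lem}\label{adjoint}
None of the classes $K+R_i$, $-1\leq i\leq n$, is effective.
\end{lem}

\begin{proof}
Put $A_i=-3L+E_0+\cdots+E_i+R_i$. The class $A_n=K+R_n$ is not
effective, since $R_n$ is nef and $A_n\cdot R_n=-2$. For $i\geq0$, the
recursion (\ref{rec}) and the relation $i\to i-1$ give
$$A_i-A_{i-1}=E_i+R_i-R_{i-1}=\sum_{k:\,i\to k,\ k\neq i-1}R_k,$$
which is effective (possibly zero) by Lemma \ref{positive}. By
descending induction, no $A_i$ is effective.

Now $K+R_i=A_i+E_{i+1}+\cdots+E_n$, and $A_i$ is the pull-back of a
class on $X_{i+1}$. An effective divisor of class $K+R_i$, pushed
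forward to $X_{i+1}$ and pulled back, would thus give an effective
divisor of class $A_i$.
\end{proof}

\begin{lem}\label{artin}
Let $W$ be an effective divisor at infinity such that the class $K+W$
is not effective. If $D\cdot B_j\geq0$ for all $j\geq-1$, then
$h^1(D)\leq h^1(D-W)$.
\end{lem}

\begin{proof}
We use induction on the sum of the coefficients of $W$, the case $W=0$
being trivial. If $W\neq0$, then $h^0(K+W)=0$ and
$h^2(K+W)=h^0(-W)=0$. By Riemann-Roch,
$1+\frac12(K+W)\cdot W\leq 0$. So some component $B$ of $W$ has
$(K+W)\cdot B\leq-1$. Put $W'=W-B$. As $(K+B)\cdot B=-2$, we get
$$(D-W')\cdot B=D\cdot B-(K+W)\cdot B+(K+B)\cdot B\geq-1 .$$
By (R1), $h^1(D-W')\leq h^1(D-W)$. The class $K+W'$ is not effective
either, so $h^1(D)\leq h^1(D-W')$ by induction.
\end{proof}

We also need the class of the line at infinity.

\begin{lem}\label{line}
$B_{-1}=L-E_0-E_1$. Hence $B_{-1}^2=-1$, $B_{-1}\cdot B_1=1$, and
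$B_{-1}\cdot B_j=0$ for all other $j$.
\end{lem}

\begin{proof}
We have $0\to-1$ by definition. Also $1\to-1$, for otherwise
$R_1=L-E_0-E_1$ would have negative square, against Lemma
\ref{positive}. Since $R_n^2=0$, formula (\ref{dual}) gives
$$-2=K\cdot R_n=\sum_{j=-1}^{n-1}(R_n\cdot R_j)\,(K\cdot B_j).$$
Here $R_n\cdot R_j\geq0$, and $K\cdot B_j=\#\{i:i\to j\}-1\geq0$ for
$0\leq j<n$. Therefore $K\cdot B_{-1}=\#\{i:i\to-1\}-3$ is negative,
and $0,1$ are the only indices with $i\to-1$. The intersection numbers
follow from (\ref{boundary}).
\end{proof}

The next statement contains \cite[Th.~1]{mon}.

\begin{teo}\label{vanishing}
Let $\ck$ be an AMS chain and $D$ a divisor on $Z_\ck$ with
$D\cdot B_j\geq0$ for $0\leq j\leq n$.
\begin{itemize}
\item[(a)] If $D\cdot B_{-1}\geq0$, then $h^1(D)=0$. In particular,
$h^1$ vanishes for every nef divisor.
\item[(b)] If $D\cdot B_1\geq1$ and $D\cdot B_{-1}\geq-1$, then
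$h^1(D)=0$.
\item[(c)] If $D$ is effective and $D\cdot B_{-1}\leq-2$, then
$h^1(D)>0$.
\end{itemize}
\end{teo}

\begin{proof}
(a) By (\ref{dual}), the class of $D$ is $\sum a_jR_j$ with
$a_j=D\cdot B_j\geq0$. We use induction on $\sum a_j$, starting from
$h^1(\co_{Z_\ck})=0$. If $a_i>0$, then $h^1(D-R_i)=0$ by induction.
Lemmas \ref{positive} and \ref{adjoint} allow us to apply Lemma
\ref{artin} with $W$ of class $R_i$, and we obtain
$h^1(D)\leq h^1(D-R_i)=0$.

(b) By (a) we may assume that $D\cdot B_{-1}=-1$. By Lemma \ref{line},
$D-B_{-1}$ meets all the curves at infinity non-negatively. Then (R1)
and (a) give $h^1(D)\leq h^1(D-B_{-1})=0$.

(c) This is a case of (R2).
\end{proof}

\section{Linear systems through generic points of $\gp^2$}

\subsection{Special systems and the conjecture}

Let $\mm=(m_0,\ldots,m_s)$, $s\geq1$, be a {\it system of
multiplicities}, that is, a sequence of non-negative integers. Given a
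configuration $\ck=(p_0,\ldots,p_n)$ with $n\geq s$, we complete $\mm$
with zeros and put
$$D_{d,\ck,\mm}=dL-m_0E_0-\cdots-m_nE_n\qquad(d\geq0).$$
Let $\ck_0$ consist of $n+1$ generic points of $\gp^2$. Then
$\cL_d(\mm)$ is identified with $|D_{d,\ck_0,\mm}|$, and we put
$h^1(\cL_d(\mm))=h^1(D_{d,\ck_0,\mm})$. For any $\ck$, Serre duality
gives $h^2(D_{d,\ck,\mm})=0$, so that
\begin{equation}\label{rr}
h^0(D_{d,\ck,\mm})-h^1(D_{d,\ck,\mm})
=\frac{(d+1)(d+2)}2-\sum_i\frac{m_i(m_i+1)}2 .
\end{equation}
Thus $h^1(\cL_d(\mm))$ is unaffected by the added zeros, and it
vanishes exactly when the multiple points impose independent
conditions on curves of degree $d$. The least such $d$ is the {\it
regularity} $\tau(\mm)$. The system $\cL_d(\mm)$ is {\it special} if
it is non-empty and $h^1(\cL_d(\mm))>0$.

\medskip
\noindent{\bf Conjecture} (Harbourne-Hirschowitz){\bf .} Whenever
$\cL_d(\mm)$ is special, $D_{d,\ck_0,\mm}$ has degree at most $-2$ on
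some $(-1)$-curve of $Z_{\ck_0}$.

\subsection{The non-speciality criterion and its consequences}

We recall the iterated blowing-ups of Kleiman \cite{kle}. Let $Y_{-1}$
be a point, let $Y_0=\gp^2$, and let $Y_{k+1}$ be the blowing-up of
$Y_k\times_{Y_{k-1}}Y_k$ along the diagonal. The variety $Y_n$ is
irreducible and its points are the configurations of $n+1$ points;
those made of distinct points of $\gp^2$ form a dense open set. The
morphism $Y_{n+1}\to Y_n$ is smooth and projective, its fiber over
$\ck$ is $Z_\ck$, and the classes $L,E_i$ are restrictions of line
bundles on $Y_{n+1}$. By semicontinuity \cite[III, 12.8]{har},
\begin{equation}\label{semi}
h^1(\cL_d(\mm))\leq h^1(D_{d,\ck,\mm})\qquad\mbox{for every }\ck .
\end{equation}

The hypotheses of the criterion use the language of unloading
\cite[4.6]{cas}, with the conventions of \cite{mon}. Fix $\ck$ and put
$\gG=\gG(\ck)$. The {\it excesses} of $\mm$ are the integers
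$\rho_j(\mm)=m_j-\sum_{i\to j}m_i$, $0\leq j\leq n$. The pair
$(\ck,\mm)$ is {\it consistent} if no excess is negative. In that case
we put $\epsilon(\mm)=\min\{1,\rho_1(\mm)\}$. For arbitrary $\mm$, the
symbol $\mm^\gG$ denotes the unique consistent system such that
$\co(-\sum m_iE_i)$ and $\co(-\sum m_i^\gG E_i)$ have the same ideal
sheaf as direct image on $\gp^2$. It depends only on $\gG$ and $\mm$.

A {\it tame unloading step} is performed at an index $j$ with
$\rho_j(\mm)=-1$. It adds $1$ to $m_j$ and subtracts $1$ from each
$m_i$ with $i\to j$; any resulting entry $-1$ is reset to $0$.

\begin{de}
The pair $(\ck,\mm)$, or $(\gG,\mm)$, is {\it almost consistent} if a
possibly empty sequence of tame unloading steps leads from $\mm$ to
$\mm^\gG$.
\end{de}

We can now prove the main theorem, \cite[Th.~2]{mon}.

\begin{teo}\label{main}
Let $\ck=\ck_C$ for a curve $C$ of AMS type or, more generally, let
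$\ck$ be any AMS chain. Put $\gG=\gG(\ck)$, let $d\geq1$, and assume
that $(\ck,\mm)$ is almost consistent.
\begin{itemize}
\item[(a)] If $d\geq m_0^\gG+m_1^\gG-\epsilon(\mm^\gG)$, then
$h^1(\cL_d(\mm))=0$. In particular, $\cL_d(\mm)$ is non-special.
\item[(b)] Assume that $(\ck,\mm)$ is consistent and
$\rho_1(\mm)\geq1$. Then $h^1(\cL_d(\mm))=0$ if and only if
$d\geq m_0+m_1-1$. In particular, a non-empty $\cL_d(\mm)$ is
non-special if and only if $d\geq m_0+m_1-1$.
\end{itemize}
\end{teo}

\begin{proof}
(a) Put $D=D_{d,\ck,\mm}$ and $D'=D_{d,\ck,\mm^\gG}$. By the
definition of $\mm^\gG$ we have $h^0(D)=h^0(D')$. A tame step at $j$
changes $\sum m_i(m_i+1)/2$ by $m_j+1-\sum_{i\to j}m_i=0$, and
resetting an entry $-1$ to $0$ does not change this sum either. So
(\ref{rr}) gives $h^1(D)=h^1(D')$.

Now $D'\cdot B_j=\rho_j(\mm^\gG)\geq0$ for $j\geq0$ and, by Lemma
\ref{line},
$$D'\cdot B_{-1}=d-m_0^\gG-m_1^\gG\geq-\epsilon(\mm^\gG).$$
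Hence $h^1(D')=0$, by Theorem \ref{vanishing}(a) if
$\epsilon(\mm^\gG)=0$ and by Theorem \ref{vanishing}(b) if
$\epsilon(\mm^\gG)=1$. We conclude by (\ref{semi}).

(b) Here $\mm^\gG=\mm$ and $\epsilon(\mm)=1$, so (a) covers the case
$d\geq m_0+m_1-1$. Let $N\subset Z_{\ck_0}$ be the strict transform of
the line through the first two points. Then
$D_{d,\ck_0,\mm}\cdot N=d-m_0-m_1$, and (R2) gives
$h^1(\cL_d(\mm))>0$ whenever $0\leq d\leq m_0+m_1-2$.
\end{proof}

Applying Theorem \ref{main} to the chains of Proposition
\ref{graphchain}, we get the explicit form of the criterion
\cite[Cor.~3]{mon}. No curve with one place at infinity enters its
proof.

\begin{cor}\label{explicit}
Let $\gG=\gG(n_1,\ldots,n_r)^+$ with all $n_t\geq2$, and let
$(\gG,\mm)$ be almost consistent. Then assertions {\rm(a)} and
{\rm(b)} of Theorem \ref{main} hold for $\gG$ and $\mm$.
\end{cor}

Finally we recover \cite[Cor.~4 and Cor.~5]{mon}.

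\begin{cor}\label{hh}
Let $\ck$ be an AMS chain, and let $(\ck,\mm)$ be consistent with
$\rho_1(\mm)\geq1$. Then the Harbourne-Hirschowitz Conjecture holds
for $\cL_d(\mm)$ in every degree $d$, and $\tau(\mm)=m_0+m_1-1$.
\end{cor}

\begin{proof}
We have $m_0\geq m_1\geq1$. The proof of Theorem \ref{main}(b) shows
that, for $d\geq0$, the number $h^1(\cL_d(\mm))$ is positive exactly
when $D_{d,\ck_0,\mm}\cdot N=d-m_0-m_1\leq-2$. Since $N$ is a
$(-1)$-curve, both assertions follow.
\end{proof}

\begin{rem}
In \cite[Cor.~5]{mon} the regularity is given as $m_0+m_1$ in the
event that $(m_0+m_1-1)(m_0+m_1+2)-\sum m_i(m_i+1)<-2$. This never
happens under the hypotheses of Corollary \ref{hh}: by (\ref{rr}), it
would force $h^1(\cL_{m_0+m_1-1}(\mm))>0$.
\end{rem}

\end{document}
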